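\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\title{Tensor structure on orbifold and coset modules\\ without an ambient tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\newtheorem{defi}[rema]{Definition}
\newtheorem{exam}[rema]{Example}
\newtheorem{assum}[rema]{Assumption}
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}

\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
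\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\vac}{\mathbf{1}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rep}{Rep}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\re}{Re}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $U$ be the fixed-point subalgebra of a compact group in a simple abelian intertwining algebra, or a commutant in a simple vertex operator algebra. When the multiplicity spaces are indexed by a semisimple ribbon category $\cB$, theorems of McRae identify their tensor structure with that of $\cB$, provided they lie in some vertex tensor category of $U$-modules. We remove this hypothesis whenever $\cB$ is generated by objects whose braidings satisfy a scalar, Hecke, or Birman--Murakami--Wenzl relation and whose mutual monodromies are scalar. Besides all compact groups and their abelian $3$-cocycle twists, this covers quantum $SL_n$, quantum $Sp_{2n}$, the tensor representations of quantum $SO_n$, and all Virasoro minimal models. No unitarity, cofiniteness, or finite generation is required of $U$, and the tensor products obtained are universal among all grading-restricted generalized $U$-modules. In particular, the mirror equivalence for these affine algebras at irrational level holds in every simple vertex operator algebra that contains the vector representation.
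\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Mc1}, McRae studied the functor $\Phi(M)=(M\otimes V)^G$ attached to a compact Lie group $G$ of automorphisms of a simple abelian intertwining algebra $V$. Schur--Weyl duality \cite{DLM, Mc1} makes $\Phi$ an equivalence from $\rep G$ onto a semisimple category $\cC_V$ of $V^G$-modules. His main theorem \cite[Corollary 4.8]{Mc1}, which extends \cite{Ki, CarM, CKLR}, says that this is a braided tensor equivalence once $\rep G$ is twisted by the abelian $3$-cocycle of $V$. It assumes that $\cC_V$ lies in a vertex tensor category of $V^G$-modules in the sense of \cite{HLZ}.

McRae later replaced the group by a tensor category. Suppose a simple vertex operator algebra decomposes as $\bigoplus_i T_i\otimes U_i$ over mutual commutants $T$ and $U$, where the $T_i$ are simple objects of a semisimple ribbon category and the $U_i$ are semisimple. Building on \cite{Lin, CKM}, he proved in \cite{Mc2} that the $T_i$ and the $U_i$ generate braid-reversed equivalent categories, again assuming that the $U_i$ lie in a vertex tensor category. This assumption has to be checked in each application; see for instance condition (M4) in \cite[Section 3.4]{CDN}. By a recent theorem of Huang \cite{H3} it holds if the modules in question are $C_1$-cofinite. For finite orbifolds of simple $C_2$-cofinite algebras of CFT type it follows from Riesen's solution of the orbifold problem \cite{Ri}. In general, however, one does not know that a multiplicity space is $C_1$-cofinite.

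Here we prove both equivalences without the assumption, for a class of categories that contains the classical quantum groups as well as the compact groups. We work with a ribbon category $\cB$, a functor $\Phi$ from $\cB$ to $U$-modules, and associative intertwining operators $\cY_{M_1,M_2}$ of type $\binom{\Phi(M_1\otimes M_2)}{\Phi(M_1)\,\Phi(M_2)}$. Let $\Gamma$ be a set of simple objects with scalar mutual monodromies, each of which satisfies a relation
\begin{equation}\label{skein}
 \cR_{X,X}-\gamma\,\cR_{X,X}^{-1}=\beta\,1_{X\otimes X}+E,\qquad \gamma\in\CC^\times,\ \beta\in\CC,
\end{equation}
where $E$ factors through the unit object. Under a nondegeneracy condition, which is also necessary, Theorem \ref{main} gives
\begin{equation*}
 \Phi(M_1)\boxtimes\Phi(M_2)=\Phi(M_1\otimes M_2)
\end{equation*}
for all $M_1$ in the ribbon subcategory generated by $\Gamma$ and all $M_2$ in $\cB$. The tensor product on the left is taken in the category of \emph{all} grading-restricted generalized $U$-modules, which need not be a tensor category. We deduce that the multiplicity spaces form a rigid vertex tensor category by themselves (Corollary \ref{equiv}).

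Compact orbifolds correspond to $\beta=0$ and $E=0$. This is the easy case, because the correlation functions are rational up to explicit factors. Most of the paper concerns the other cases, where the monodromy is non-abelian. They give the mirror equivalence for commutants of affine $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_n$ at irrational and positive integral levels, and of Virasoro minimal models, unitary or not. The statement one would like best is Theorem \ref{main} for all semisimple ribbon categories. We do not prove it: the exceptional quantum groups, and products of two spin representations, remain open in general.

The last step of our proof is an analytic form of the argument in \cite[Theorem 4.7]{Mc1}, and the nondegeneracy condition is the one isolated in \cite{Mc2}. That step needs the convergence of the composition of an unknown intertwining operator with the known ones. As in Huang's work \cite{H1}, we obtain convergence from differential equations by reducing correlation functions with the Jacobi identity. In place of $C_1$-cofiniteness we prove a spanning theorem (Theorem \ref{spanning}) for the modes of those elements of $U$ that occur in the operator product of two fixed charged fields. It rests on a vanishing theorem for three-point functions, proved by the maximum principle. We also use a classical Wronskian bound on orders of vanishing (compare \cite{BB}). Auxiliary pairs of fields whose product contains the vacuum are used for finite groups in \cite{Ri} as well.

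Section \ref{sec:prelim} sets up the framework, and Section \ref{sec:three} contains the estimates for three-point functions. In Section \ref{sec:main} we prove convergence, deduce the main theorems, and apply them to orbifolds and cosets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vertex algebras over a ribbon category}

We follow the conventions of \cite[Section 2.1]{Mc1}. Intertwining operators may be logarithmic, $\pi_h$ is the projection to (generalized) weight $h$, and an intertwining operator is \emph{surjective} if its coefficients span its target. The letter $C$ denotes a constant that may change from line to line.

Let $\cB$ be a $\CC$-linear semisimple ribbon category with finite-dimensional morphism spaces, simple unit $I$, braiding $\cR$, evaluations $e_M:M^*\otimes M\to I$, and coevaluations $i_M:I\to M\otimes M^*$. We suppress unit and associativity isomorphisms and identify $M^{**}$ with $M$. Let $\Conf_n$ be the space of $n$ distinct ordered points of $\CC$. Principal branches are taken on the real chamber $z_1>\dots>z_n$.

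\begin{defi}\label{Balg}
A \emph{$\cB$-vertex algebra} consists of a vertex operator algebra $U$, a linear functor $\Phi$ from $\cB$ to ordinary $U$-modules with $\Phi(I)=U$, and intertwining operators $\cY=\cY_{M_1,M_2}$ of type $\binom{\Phi(M_1\otimes M_2)}{\Phi(M_1)\,\Phi(M_2)}$, natural in $M_1$ and $M_2$, such that:
\begin{enumerate}
 \item[(1)] For simple $M$, the weights of $\Phi(M)$ lie in $h_M+\NN$ for some $h_M\in\CC$.
 \item[(2)] $\cY_{I,M}$ is the action $Y$ of $U$, and $\Phi(\cR_{M_1,M_2})\cY(v_1,z)v_2=e^{zL(-1)}\cY(v_2,e^{\pi i}z)v_1$.
 \item[(3)] For $v_i\in\Phi(M_i)$, each homogeneous component of $\cY(v_1,z_1)\cdots\cY(v_n,z_n)\vac$ converges absolutely for $|z_1|>\dots>|z_n|$ and continues holomorphically to the universal cover of $\Conf_n$. We write $[v_1,z_1;\dots;v_n,z_n]$ for the continuation.
 \item[(4)] On the real chamber, for small $t>0$, there is a convergent expansion
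 \[ [\dots;v_i,z+t;v_{i+1},z;\dots]=\sum_h\,[\dots;\pi_h\cY(v_i,t)v_{i+1},z;\dots]. \]
\end{enumerate}
A vector of weight $h_M+\ell$ in $\Phi(M)$ has \emph{level} $\ell$.
\end{defi}

This is a functorial version of an intertwining operator algebra. Orbifolds and cosets give examples (Section \ref{sec:exams}). We record four consequences of the axioms, for homogeneous $v_i$.

\begin{enumerate}
\item[(F1)] The function $\pi_h[v_1,z_1;\dots;v_n,z_n]$ is homogeneous of degree $h-\sum\wt v_i$, and $L(-1)$ applied to $v_i$ acts as $\partial/\partial z_i$. By continuation and Laurent's theorem, (4) holds whenever $|t|$ is less than the distance from $z$ to the remaining points.

\item[(F2)] By (2) and (4), continuation along a braid permutes the entries and applies $\Phi$ of the corresponding morphism of $\cB$. So near a generic point of $z_i=z_j$, every branch is $O(|z_i-z_j|^{-N})$ in bounded sectors, with $N$ independent of $h$.

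\item[(F3)] The coefficients of $\cY(v_1,z_1)\cY(v_2,z_2)v_3$ and those of $\cY(\cY(v_1,t)v_2,z_2)v_3$ have the same span, namely the span of the values of the functions $\pi_h[v_1,z_1;v_2,z_2;v_3,0]$. For submodules $W_i\subseteq\Phi(M_i)$, let $W_1\cdot W_2$ be the submodule spanned by the coefficients of $\cY(W_1,z)W_2$. Then $(W_1\cdot W_2)\cdot W_3=W_1\cdot(W_2\cdot W_3)$.

\item[(F4)] Given $h\in\CC$, there is a compactly supported complex measure $\mu$ on $\RR$ with $\int e^{ih'\theta}d\mu(\theta)=\delta_{h,h'}$ whenever $h'=h$ or $h'$ is a weight of $\Phi(M_i\otimes M_{i+1})$. Indeed, $e^{-ih\theta}d\theta/2\pi$ on $[0,2\pi]$ works for $h'\in h+\ZZ$, and convolution with point masses on $2\pi\ZZ$ removes the finitely many other cosets. With $t=\rho e^{i\theta}$ in the range of (F1),
\[ \int t^{\wt v_i+\wt v_{i+1}}[\dots;v_i,z+t;v_{i+1},z;\dots]\,d\mu(\theta)=\rho^h\,[\dots;\pi_h\cY(v_i,1)v_{i+1},z;\dots]. \]
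\end{enumerate}

\begin{defi}
An object $M$ of $\cB$ is \emph{nondegenerate} if $\Phi(i_M)\vac\in\Phi(M)\cdot\Phi(M^*)$.
\end{defi}

\begin{lemma}\label{nondeg}
\emph{(a)} An object $M$ is nondegenerate if and only if $\cY_{M,M'}$ is surjective for every $M'$. Tensor products, direct sums and summands of nondegenerate objects are nondegenerate.

\emph{(b)} Suppose $\Phi(i_{M^*})\vac=\sum_\nu\pi_0\cY(b_\nu,1)a_\nu$ with $a_\nu\in\Phi(M)$ and $b_\nu\in\Phi(M^*)$ homogeneous. Then for homogeneous $x\in\Phi(M)$, every $L(-1)^mx$ is a linear combination of coefficients of the series $Y(\Phi(e_{M^*})\cY(x,s)b_\nu,\zeta)a_\nu$.
\end{lemma}
\begin{proof}
(a) Any $v\in\Phi(M\otimes M')$ equals $\Phi(1\otimes e_M\otimes 1)\cY(\Phi(i_M)\vac,z)v$. If $M$ is nondegenerate, this lies in $\Phi(M)\cdot\Phi(M')$ by (F3) and naturality. The converse is the case $M'=M^*$. Surjectivity of all $\cY_{M,M'}$ passes to tensor products by (F3), and to sums and summands by naturality.

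(b) Apply (F3) to $e^{zL(-1)}x=\Phi(e_{M^*}\otimes 1)\cY(x,z)\Phi(i_{M^*})\vac$.
\end{proof}

\subsection{Ribbon categories of classical type}

\begin{defi}
A simple object $X$ is \emph{quadratic} if it satisfies a relation \eqref{skein}. Having fixed the relation, we say that $X$ is of \emph{scalar type} if $E=0$ and $\beta=0$, of \emph{Hecke type} if $E=0$ and $\beta\neq0$, and of \emph{BMW type} if $E\neq0$. A non-empty set $\Gamma$ of quadratic objects is \emph{classical} if $\cR_{X',X}\cR_{X,X'}$ is a scalar for any two distinct $X,X'\in\Gamma$. We write $\Gamma^*$ for the set of duals, and $\langle\Gamma\rangle$ for the full subcategory of direct sums of summands of tensor products of objects in $\Gamma\cup\Gamma^*$.
\end{defi}

The dual of a quadratic object is quadratic of the same type. In BMW type $X^*\cong X$, and we identify the two. In the other types we treat $X$ and $X^*$ as different labels even if they are isomorphic. If the monodromy of $X$ with $M$ is a scalar, then that of $X^*$ with $M$ is the inverse scalar.

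\begin{exam}\label{classex}
In the cocycle twist $\rep_{A,F,\Omega}G$ of \cite[Section 2.2]{Mc1}, the set of all simple objects is classical.

If $X$ is simple and $X\otimes X$ has at most two simple summands other than $I$, counted with multiplicity, then $X$ is quadratic: on the complement of $I$ the braiding satisfies a quadratic equation with non-zero constant term. This applies to the vector representations of quantum $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_n$ ($n\geq5$ in the last case), both at generic $q$ and in the fusion categories at roots of unity. The class of categories $\langle\Gamma\rangle$ is also closed under Deligne products.
\end{exam}

\section{From three-point functions to spanning sets}\label{sec:three}

Fix a $\cB$-vertex algebra, and let $d_0\leq0$ be the lowest weight of $U$. For simple $X$ and homogeneous $b\in\Phi(X^*)$, $x\in\Phi(X)$, write
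\begin{equation*}
 \Phi(e_X)\cY(b,s)x=s^\lambda\sum_{d\geq0}s^du_d,\qquad u_d\in U_{(d+d_0)},\qquad \cE(s,\zeta)=\sum_{d\geq0}s^dY(u_d,\zeta).
\end{equation*}
We call the sequence $(u_d)$ the \emph{string} of the pair $(b,x)$. For $y\in\Phi(M)$ and $|\zeta|>|s|+|z|$, axioms (3) and (4) give
\begin{equation}\label{string}
 \Phi(e_X\otimes1)[b,\zeta+s;x,\zeta;y,z]=s^\lambda\,\cE(s,\zeta)e^{zL(-1)}y.
\end{equation}
We write $[s^j]$ for the coefficient of $s^j$.

\subsection{A Wronskian estimate}

The pole of $Y(u_d,\zeta)y$ can have order about $d$. Adding lower terms of the string reduces this by a fixed proportion.

\begin{lemma}\label{wronsk}
Let $M$ be simple, $y\in\Phi(M)$ homogeneous, and $r=\dim\Hom(X^*\otimes X\otimes M,M)$.

\emph{(a)} There are a constant $C$ and numbers $c_{d,j}$, $0\leq j\leq d$, with $c_{d,d}=1$, such that for all $d,p\in\NN$ the series
\[ \sum_{j=0}^d c_{d,j}\,\zeta^{j-d}\,[s^j]\big(s^p\cE(s,\zeta)y\big) \]
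has a pole of order at most $(1-1/r)d+C$ at $\zeta=0$.

\emph{(b)} If $\cR_{M,X}\cR_{X,M}$ is a scalar, then $\zeta^C(1+s/\zeta)^\nu\cE(s,\zeta)y\in\Phi(M)[[s,\zeta]]$ for some $\nu\in\CC$, $C\in\NN$.
\end{lemma}
\begin{proof}
(a) Pairing $\cE(s,\zeta)y$ with a functional on level $\ell$ gives $\zeta^{\ell-\ell_0}g(s/\zeta)$, where $g$ is a power series and $\ell_0$ is a fixed integer. For $m\in\NN$, let $\cG_m$ be the span of all $\sigma^pg(\sigma)$ arising in this way with $p\in\NN$ and $\ell+p\leq m$.

Take $0\neq g\in\cG_m$. By \eqref{string}, $g$ continues to the universal cover of $\CC\setminus\{0,-1\}$. By (F2), continuation along a loop replaces $e_X\otimes1$ by another element of $\Hom(X^*\otimes X\otimes M,M)$, so the branches of $g$ span a space of dimension at most $r$. Again by (F2), in sectors at $0$, $-1$ and $\infty$ they are $O(|\sigma|^{-C})$, $O(|\sigma+1|^{-C})$ and $O(|\sigma|^{m+C})$, with $C$ independent of $m$ and $g$.

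The Wronskian of a basis of this space that contains $g$ is non-zero, and continuation multiplies it by constants. It therefore equals $\sigma^a(\sigma+1)^{a'}P(\sigma)$ for a polynomial $P$ with $P(0)P(-1)\neq0$. The growth bounds give
\[ \re a\geq\mathrm{ord}_0\,g-C,\qquad \re a'\geq-C,\qquad \re(a+a')+\deg P\leq rm+C. \]
Hence $\mathrm{ord}_0\,g\leq rm+C'$ for a constant $C'$.

Given $d>C'$, let $m$ be the largest integer with $rm+C'<d$. The functionals $[\sigma^j]$, $j<d$, have no common kernel on $\cG_m$, so we can choose $c_{d,j}$ with $c_{d,d}=1$ and $\sum_jc_{d,j}[\sigma^j]=0$ on $\cG_m$. A level $\ell$ component of the series in (a) is $\zeta^{\ell+p-\ell_0-d}\sum_jc_{d,j}[\sigma^j](\sigma^pg)$, which vanishes unless $\ell+p>m$. This gives the bound. For $d\leq C'$ take $c_{d,j}=\delta_{d,j}$.

(b) Now each generator of the pure braid group multiplies $e_X\otimes1$ by a scalar. So for suitable $\nu$ and $C$, with $\re\nu$ and $C-\re\nu$ large, each component of $(\zeta+s)^\nu\zeta^{C-\nu}\cE(s,\zeta)y$ is single-valued and extends across the lines $s=0$, $\zeta=0$ and $\zeta+s=0$. It is then entire and homogeneous, hence a polynomial.
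\end{proof}

\subsection{A vanishing theorem}

For $\{i,j,k\}=\{1,2,3\}$ with $j<k$, let $D_i\subseteq\Conf_3$ be the set where $z_i$ is not on the segment $[z_j,z_k]$. It has coordinates
\[ z=z_i\in\CC,\qquad s=z_j-z_k\in\CC^\times,\qquad t=(z_j+z_k-2z_i)/s\in\CC\setminus[-1,1]. \]
Let $\cH$ be a local system of finite rank on $\Conf_3$ on which the full rotation acts by a scalar. For $i$ in a subset $\Lambda\subseteq\{1,2,3\}$, let $\cL_i\subseteq\cH|_{D_i}$ be a local subsystem of rank one with trivial monodromy in $t$. Assume that:
\begin{enumerate}
 \item[(H1)] The $\cL_i$, $i\in\Lambda$, span $\cH$ at non-collinear configurations.
 \item[(H2)] For each $\{i,j,k\}=\{1,2,3\}$, at non-collinear configurations near a generic point of $z_j=z_k$, the translates of the $\cL_l$, $l\in\Lambda\setminus\{i\}$, under the monodromy around $z_j=z_k$ span $\cH$.
\end{enumerate}
Let $\Theta$ be a linear map of sheaves from $\cH$ to holomorphic functions. If $\eta_i$ is a multivalued generator of $\cL_i$, then $\Theta(\eta_i)=s^{\lambda_i}f_i$, where $\lambda_i$ is fixed and $f_i$ is single-valued on $D_i$.

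\begin{propo}\label{vanish}
Fix $\kappa\in\CC$, $\alpha>0$ and $N,C\in\RR$. If $\ell\in\NN$ is sufficiently large, then $\Theta=0$ is the only map such that:
\begin{enumerate}
 \item[(i)] every $\Theta(\eta)$ is homogeneous of degree $\ell+\kappa$, and is $O(|z_j-z_k|^{-N})$ in bounded sectors near generic points of each diagonal;
 \item[(ii)] for $i\in\Lambda$, the Laurent expansion $f_i=\sum f_{m,a}(z)s^mt^a$ on $|t|>1$ involves only terms with $a\leq C-\alpha m$.
\end{enumerate}
\end{propo}
\begin{proof}
Suppose non-zero such maps exist for a sequence $\ell\to\infty$. We have $\Conf_3\cong\CC\times\CC^\times\times(\CC\setminus\{0,1\})$, and algebraic vector bundles on the last factor are trivial. So the Riemann--Hilbert correspondence \cite{De} provides maps $B_p$ from $\cH$ to holomorphic functions that are translation invariant, homogeneous of degree $\kappa$, and a basis of the dual of each fibre, and whose matrix and its inverse have moderate growth. By (i), for a fixed $N'$,
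\[ \prod_{j<k}(z_j-z_k)^{N'}\,\Theta=\sum_pP_pB_p, \]
where $P=(P_p)$ is entire, and hence a vector of homogeneous polynomials of degree $\ell+3N'$.

We use the linear coordinates $w_i=z_1+z_2+z_3-2z_i$. They have the same diagonals and the same collinear locus as the $z_i$, and on $D_i$
\[ w_i=z+ts,\qquad w_j=z-s,\qquad w_k=z+s. \]
Normalize $\Theta$ so that the maximum of $|P|$ on the polydisc $\|w\|_\infty\leq1$ is $1$. The maximum is attained on the torus $\mathbb{T}=\{|w_1|=|w_2|=|w_3|=1\}$.

The \emph{rate} of a sequence of functions $f$ on a compact set $K$ is $\limsup\ell^{-1}\log\sup_K|f|$. By homogeneity the rate of $P$ is at most $\log\sup_K\|w\|_\infty$. On a compact subset of the universal cover of $\Conf_3$, it equals the largest rate of $\Theta(\eta)$ for $\eta$ in any spanning set. We shall show that each point of $\mathbb{T}$ has a neighbourhood in $\mathbb{T}$ on which $P$ has negative rate. Since $\mathbb{T}$ is compact, this contradicts the normalization.

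We use Hadamard's three-circle theorem and the two-constants theorem. The latter says that if $K$ is a closed ball and $K'$ a compact set in a connected complex manifold $O$, there is $\theta\in(0,1)$ such that $\sup_{K'}|f|\leq(\sup_K|f|)^\theta(\sup_O|f|)^{1-\theta}$ for all holomorphic $f$. Write $t=(g+g^{-1})/2$ with $|g|>1$.

\medskip
\noindent\textbf{Step 1.} \emph{Let $i\in\Lambda$, $\sigma>0$ and $\rho_0>1$. There is $c>0$ such that, for $1<\rho\leq\rho_0$, the rate of $f_i$ on the set
\[ |w_j|,|w_k|\leq1,\qquad|s|\geq\sigma,\qquad\rho\leq|g|\leq\rho_0 \]
is at most $-c\log\rho$.}

We may enlarge $\rho_0$. On this set $|z|^2+|s|^2\leq1$, so $|z|\leq1-2\delta$ for some $0<\delta\leq\min(\sigma,1/3)$. The compact set $|z|\leq1-\delta$, $|s|=\delta/2$, $|t|=2$ lies in $D_i$ and in the unit polydisc, so $f_i$ is bounded there independently of $\ell$. By Cauchy's estimate,
\[ |f_{m,a}(z)|\leq C(2/\delta)^m2^{-a}\qquad(|z|\leq1-\delta). \]
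Since $P$ is a polynomial, $m$ is bounded below independently of $\ell$. Choose $\rho_0$ so large that $(|t|/2)^\alpha>4/\delta$ on $|g|=\rho_0$. Summing the Laurent series and using (ii), we find that $f_i$ is bounded independently of $\ell$ on $|z|\leq1-\delta$, $\delta\leq|s|\leq2$, $|g|=\rho_0$. Now $f_i$ is homogeneous of degree $\ell+O(1)$ in $(z,s)$. Scaling by $(1-\delta)/(1-2\delta)\in(1,2]$ shows that it has negative rate on the part $|g|=\rho_0$ of our set.

On $|g|=1+\eps$, the point $w_i$ is within $O(\eps)$ of the segment $[w_j,w_k]$, which lies in the unit disc. So there the rate is at most $O(\eps)$. Apply the three-circle theorem in $g$ and let $\eps\to0$.

\medskip
\noindent\textbf{Step 2.} \emph{Points of $\mathbb{T}$ with distinct coordinates.} Three distinct points of a circle are not collinear. So Step 1 and (H1) show that $P$ has negative rate on a neighbourhood of such a point in $\mathbb{T}$.

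\medskip
\noindent\textbf{Step 3.} \emph{A criterion for the remaining points.} Let $q\in\mathbb{T}$ lie on a diagonal, and put $w=q+\eps\xi$. For bounded $\xi$ and small $\eps$, the diagonals form a fixed union $\Delta$ of hyperplanes. Let $K$ be a small closed ball in $\CC^3\setminus\Delta$. Suppose we have sections $\eta$ over $K$ whose translates under $\pi_1(\CC^3\setminus\Delta)$ span $\cH$, and that each $\Theta(\eta)$ has rate at most $-\omega(\eps)$ on $q+\eps K$, where $\omega(\eps)/\eps\to\infty$ as $\eps\to0$. We claim that $P$ then has negative rate on a neighbourhood of $q$ in $\CC^3$.

The torus $\mathbb{T}'=\{|\xi_1|=1,|\xi_2|=2,|\xi_3|=3\}$ avoids $\Delta$. Choose a compact set in the universal cover of $\CC^3\setminus\Delta$ that maps onto $\mathbb{T}'$. Let $K'$ be the union of finitely many of its deck translates, enough for the corresponding translates of the $\eta$ to span $\cH$. On a fixed relatively compact connected open set containing $K$ and $K'$, the rate of $\Theta(\eta)$ is at most $C\eps$. By the two-constants theorem its rate on $K'$ is at most $-\theta\omega(\eps)+C\eps$, which is negative for small $\eps$. So $P$ has negative rate on $q+\eps\mathbb{T}'$, and the claim follows from the maximum principle.

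In the next two steps we choose $K$ so that $\re(\xi_l/q_l)<0$ on $K$ for $l=1,2,3$. Then $q+\eps K$ lies in the unit polydisc for small $\eps$.

\medskip
\noindent\textbf{Step 4.} \emph{Points with $q_j=q_k\neq q_i$.} Choose $K$ so that also $(\xi_j-\xi_k)/(q_k-q_i)\notin\RR$ on $K$. Let $l\in\Lambda\setminus\{i\}$. In the coordinates of $D_l$, the points of $q+\eps K$ have $|s|$ bounded below and $t=\pm(1+\eps\tau+O(\eps^2))$, with $\tau$ in a compact subset of $\CC\setminus\RR$. Thus $|g|$ is bounded and $\log|g|\geq c\sqrt\eps$. By Step 1, $\Theta(\eta_l)$ has rate at most $-c'\sqrt\eps$ there. By (H2), Step 3 applies.

\medskip
\noindent\textbf{Step 5.} \emph{Points $q=(q_0,q_0,q_0)$.} Choose $K$ to consist of non-collinear configurations, and fix $i\in\Lambda$. Let $(w_j,w_k)$ range over the projection of $q+\eps K$, and regard $f_i$ as a function of $w_i\notin[w_j,w_k]$. By Step 1 its rate on compact sets is at most $0$. By Step 4, applied at the point $w_i=-q_0$, $w_j=w_k=q_0$, its rate is at most $-c$ on a disc around $-q_0$, where $c>0$ and the disc do not depend on $\eps$.

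The two-constants theorem in $1<|w_i-q_0|<3$ now bounds the rate by $-c'$ on $\frac32\leq|w_i-q_0|\leq\frac52$, with $c'>0$ independent of $\eps$. For small $\eps$ this annulus contains the curve $|g|=4/|s|$, and $4/|s|\leq C/\eps$. On $q+\eps K$ the coordinate $g$ does not depend on $\eps$, and $|g|$ is bounded away from $1$. By the three-circle theorem the rate of $f_i$ on $q+\eps K$ is at most $-c''/\log(1/\eps)$. By (H1), Step 3 applies, and the proof is complete.
\end{proof}

\subsection{The spanning theorem}

Let $X$ be of Hecke or BMW type, let $S$ be a finite set of homogeneous vectors in $\Phi(X)$ and $\Phi(X^*)$, and fix $0<\alpha<1$. For $C\in\RR$, let $\cN_C$ be the span of the vectors
\begin{equation}\label{onestring}
 (u_d)_k\,L(-1)^mv,\qquad d,m\in\NN,\quad k\in\ZZ,\quad k\leq\alpha d-C.
\end{equation}
Here $v\in S$, and $(u_d)$ is the string of any ordered pair of vectors from $S$ with mutually dual labels. Put $\cN=\bigcup_C\cN_C$. These are graded subspaces of $\Phi(X)\oplus\Phi(X^*)$ in Hecke type, and of $\Phi(X)$ in BMW type.

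\begin{theo}\label{spanning}
For every $C$, the subspace $\cN_C$ has finite codimension in $\cN$.
\end{theo}
\begin{proof}
Suppose not. After possibly exchanging $X$ and $X^*$, there are functionals $\phi$ on arbitrarily high levels $\ell$ of $\Phi(X)$ that vanish on $\cN_C$ but not on $\cN$. Since $S$ is finite, we may assume that each $\phi$ is non-zero on a vector $(u_d)_kL(-1)^mv$ made from the same three elements $v_1,v_2,v_3$ of $S$. Order them so that their labels are $X,X^*,X$. For $\eta\in\Hom(X\otimes X^*\otimes X,X)$ put
\[ \Theta(\eta)=\langle\phi,\Phi(\eta)[v_1,z_1;v_2,z_2;v_3,z_3]\rangle. \]
The pure braid group acts on the $\eta$ by composition, and the full twist acts by a scalar because of the balancing equation. Let $\eta_1=1\otimes e_X$ and $\eta_3=e_{X^*}\otimes1$. When the labels at $z_j$ and $z_k$ are dual, let $\cL_i$ be spanned by the morphism that evaluates these two objects along the segment $[z_j,z_k]$. On the real chamber, $\cL_1=\CC\eta_1$ and $\cL_3=\CC\eta_3$. By naturality of the braiding, $\cL_i$ has trivial monodromy in $t$. We check that the $\cL_i$ span a local system $\cH$ satisfying (H1) and (H2). Both components of the non-collinear locus border on the real chamber, so we can compute there.

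In Hecke type, take $\Lambda=\{1,3\}$. Bending one strand of \eqref{skein} by duality gives
\[ \cR_{X^*,X}\cR_{X,X^*}=\gamma'\,1+\beta'\,i_Xe_{X^*},\qquad\beta'\neq0. \]
So the monodromy around $z_1=z_2$ preserves $\CC\eta_3$ and sends $\eta_1$ to $\gamma'\eta_1+\beta'\eta_3$. The same holds around $z_2=z_3$ with $\eta_1$ and $\eta_3$ exchanged. These two loops and the full twist generate the pure braid group, so $\eta_1$ and $\eta_3$ span a local system $\cH$. This gives (H1), and (H2) for $i=1,3$. For $i=2$, (H2) follows from (H1).

In BMW type, take $\Lambda=\{1,2,3\}$ and put $\cR_1=\cR_{X,X}\otimes1$, $\cR_2=1\otimes\cR_{X,X}$. On the two sides of the real chamber, $\cL_2$ is spanned by $\eta_1\cR_1^{\pm1}$, which is a non-zero multiple of $\eta_3\cR_2^{\mp1}$. Also $\eta_3\cR_1$ and $\eta_1(E\otimes1)$ are non-zero multiples of $\eta_3$. By \eqref{skein},
\[ \eta_1\cR_1^2=\gamma\,\eta_1+\beta\,\eta_1\cR_1+\beta'\eta_3,\qquad\beta'\neq0. \]
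So the span $\cH$ of $\eta_1$, $\eta_1\cR_1^{\pm1}$ and $\eta_3$ is the same for both signs and is stable under $\cR_1$, and likewise under $\cR_2$. This gives (H1), and (H2) for $i=3$. The other cases of (H2) follow by permuting the points.

By (F1) and (F2), $\Theta$ satisfies condition (i) of Proposition \ref{vanish}. By (F2) and \eqref{string}, its value on a generator of $\cL_i$ is, for large $z_k$, a non-zero constant times
\[ s^\lambda\sum_{d,p,m}\frac{1}{m!}\,\langle\phi,(u_d)_pL(-1)^mv_i\rangle\,s^d\,z_k^{-p-1}z^m, \]
where $(u_d)$ is the string of $(v_j,v_k)$. In particular $\Theta\neq0$ on $\cH$. Only terms with $p>\alpha d-C$ occur. Substitute $z_k=z+(t-1)s/2$ and expand in $t^{-1}$. The term with indices $d,p$ gives monomials $s^{m'}t^a$ with $a\leq-p-1-j'$ and $m'=a+d+j'$ for some $j'\in\NN$. Hence
\[ (1-\alpha)a+\alpha m'=a+\alpha(d+j')\leq-p-1+\alpha d<C. \]
This is condition (ii), with $\alpha/(1-\alpha)$ in place of $\alpha$. For large $\ell$ it contradicts Proposition \ref{vanish}.
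\end{proof}

\section{The main theorems}\label{sec:main}

In Theorems \ref{conv} and \ref{main} we make the following assumption.

\begin{assum}\label{assum}
We are given a $\cB$-vertex algebra and a classical set $\Gamma$ of objects of $\cB$, and every object of $\Gamma\cup\Gamma^*$ is nondegenerate. Further, $W$ is an arbitrary grading-restricted generalized $U$-module.
\end{assum}

By Lemma \ref{nondeg}, all objects of $\langle\Gamma\rangle$ are then nondegenerate.

\subsection{Classical type implies convergence}

\begin{theo}\label{conv}
Let $M_1,\dots,M_n$ be objects of $\langle\Gamma\rangle$, let $M$ be any object of $\cB$, and let $\cI$ be an intertwining operator of type $\binom{W}{\Phi(M_1\otimes\dots\otimes M_n)\,\Phi(M)}$. For $v_i\in\Phi(M_i)$, $y\in\Phi(M)$ and $h\in\CC$, the series
\[ \sum_{h'}\pi_h\,\cI\big(\pi_{h'}[v_1,z_1-z_n;\dots;v_{n-1},z_{n-1}-z_n;v_n,0],z_n\big)y \]
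converges absolutely and locally uniformly when the $z_i$ are distinct and $|z_i-z_n|<|z_n|$ for all $i$. It continues holomorphically along every path of configurations of distinct non-zero points.
\end{theo}
\begin{proof}
The assertion passes to direct sums and summands of the $M_i$. By (F4) and surjectivity of $\cY_{M_i,M_{i+1}}$, it also passes from $(\dots,M_i,M_{i+1},\dots)$ to $(\dots,M_i\otimes M_{i+1},\dots)$; along a given path one takes $\rho$ sufficiently small. So we may assume that $M_i\in\Gamma\cup\Gamma^*$, that $M$ is simple, and that all vectors are homogeneous.

By skew-symmetry the series is a finite sum of series of the following kind, with the last point at $0$, multiplied by powers of $z_0L(-1)$:
\[ \Psi(v_1,\dots,v_n)=\sum_{h'}\pi_h\,\cI'(y,z_0)\,\pi_{h'}[v_1,z_1;\dots;v_n,z_n]. \]
Here $\cI'$ has type $\binom{W}{\Phi(M)\,\Phi(M_1\otimes\dots\otimes M_n)}$. Put $\eps=z_0^{-1}$. Then $\Psi$ is a finite sum of terms $\eps^\mu(\log\eps)^k$ times a formal power series in $\eps$, whose coefficients are holomorphic on the universal cover of $\Conf_n$. Such expressions form a module over the Noetherian ring
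\[ R=\CC\big[\eps,\ z_i,\ (z_i-z_j)^{-1},\ (1-\eps z_i)^{-1}\ :\ 1\leq i,j\leq n,\ i\neq j\big]. \]

\medskip
\noindent\textbf{Claim.} \emph{For each $i$, the series $\partial_{z_i}^m\Psi(v_1,\dots,v_n)$, $m\in\NN$, lie in a finitely generated $R$-module.}
\medskip

Grant this for now. Then $\Psi$ satisfies a monic differential equation over $R$ in each $z_i$. By induction on the total order, the components of all partial derivatives of $\Psi$ in $z_1,\dots,z_n$ span a finitely generated $R$-module $\cM$. It is stable under $\eps\partial_\eps$, because
\[ \Big({-\eps\partial_\eps}+\sum_iz_i\partial_{z_i}\Big)\Psi=\Big(L(0)-\wt y-\sum_i\wt v_i\Big)\Psi. \]
So a vector of generators satisfies $\eps\partial_\eps\vec\Psi=Q\vec\Psi$ for a matrix $Q$ over $R$. This system has a singularity of the first kind at $\eps=0$, and $Q$ is holomorphic for $|\eps|\max|z_i|<1$. By the method of Frobenius, the formal solution converges on that domain, locally uniformly in the parameters $z_i$. Finally, $\cM[\eps^{-1}]$ is finitely generated and has a flat connection, so it is a vector bundle on the set where $z_0,\dots,z_n$ are distinct and $z_0\neq0$. Summation of the series is a local flat section of the dual bundle, and so continues along every path. It remains to prove the claim.

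\medskip
\noindent\emph{A residue identity.} Let $u\in U$ be homogeneous, and let $f(\zeta)$ be a polynomial over $R$ in $\zeta$, $(1-\eps\zeta)^{-1}$ and the $(\zeta-z_i)^{-1}$. If $f$ has degree at most $\wt u-C$ at $\zeta=\infty$, where $C$ depends only on $W$ and $h$, the Jacobi identity gives
\begin{equation}\label{residue}
 \sum_{i=1}^n\Psi\big(\dots,\Res_{\zeta=z_i}f\,Y(u,\zeta-z_i)v_i,\dots\big)
 +\pi_h\cI'\big(\Res_{\zeta=z_0}f\,Y(u,\zeta-z_0)y,z_0\big)[v_1,z_1;\dots;v_n,z_n]=0.
\end{equation}
There is no term from infinity, since it would involve only modes that raise weights by at least $C-1$, and $W_{[h-m]}=0$ for large $m$. No convergence is needed: after expanding $(\zeta-z_i)^{-1}$ in powers of $z_i/\zeta$, each power of $\eps$ receives finitely many contributions.

Let $(u_d)$ be a string for $X$ or $X^*$, where $X\in\Gamma$. Let $J\subseteq\{1,\dots,n\}$ be such that $X$ has scalar monodromy with $M_l$ for all $l\in J^c=\{1,\dots,n\}\setminus J$, and fix the vectors $v_l$ for $l\in J^c$. Take $r$ and $c_{d,j}$ from Lemma \ref{wronsk}(a) for $y$, and $\nu_l$ from Lemma \ref{wronsk}(b) for $v_l$. For a large integer $C$ put
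\[ \omega_d(\zeta)=(1-\eps\zeta)^{\lceil(1-1/r)d\rceil+C}\prod_{l\in J^c}(\zeta-z_l)^C\sum_{j=0}^d\frac{c_{d,j}}{(\zeta-z_0)^{d-j}}\,[s^j]\bigg(\prod_{l\in J^c}\Big(1+\frac{s}{\zeta-z_l}\Big)^{\nu_l}\sum_{d'\geq0}s^{d'}u_{d'}\bigg). \]
Since $(\zeta-z_0)^{-1}=-\eps/(1-\eps\zeta)$, this is a combination of $u_0,\dots,u_d$ with coefficients of the kind allowed in \eqref{residue}. The coefficient of $u_{d'}$ has degree at most $d'-d/r+O(1)$, and that of $u_d$ is the factor in front of the sum. By Lemma \ref{wronsk}, $Y(\omega_d(\zeta),\zeta-z_0)y$ is regular at $z_0$, and $Y(\omega_d(\zeta),\zeta-z_l)v_l$ is regular at $z_l$ for $l\in J^c$. So there is $C_1\in\NN$ such that
\begin{equation}\label{ward}
 \sum_{i=1}^n\Psi\Big(\dots,\Res_{\zeta=z_i}\prod_{j=1}^n(\zeta-z_j)^{k_j}\,Y(\omega_d(\zeta),\zeta-z_i)v_i,\dots\Big)=0
 \quad\text{if}\quad\sum_jk_j\leq\frac dr-C_1.
\end{equation}
The $l$-th term vanishes if $l\in J^c$ and $k_l\geq0$. The constant $C_1$ does not depend on the vectors $v_i$ with $i\in J$, and one constant serves for finitely many strings.

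\medskip
\noindent\emph{Proof of the claim when $M_i$ is of scalar type.} By Lemma \ref{nondeg}(b), it suffices to show, for one string and one homogeneous $a\in\Phi(M_i)$, that the series $\Psi(\dots,(u_d)_ka,\dots)$ lie in a finitely generated $R$-module. Form $\omega_d$ with $a$ in slot $i$ and $J=\emptyset$, and put
\[ a_{d,k}=\Res_{\zeta=z_i}(\zeta-z_i)^kY(\omega_d(\zeta),\zeta-z_i)a\in R\otimes\Phi(M_i). \]
Then $a_{d,k}=0$ for $k\geq0$, and \eqref{ward} gives $\Psi(\dots,a_{d,k},\dots)=0$ for $k\leq d/r-C_1$. Only finitely many pairs $(d,k)$ remain. By triangularity, $u_d$ is a combination of $\omega_0,\dots,\omega_d$ over $R((\zeta-z_i))$. So each $(u_d)_ka$ is a finite $R$-linear combination of the $a_{d',k'}$, as required.

\medskip
\noindent\emph{Proof of the claim in Hecke and BMW type.} Let $X\in\Gamma$ be of one of these types, and let $J$ be the set of slots labelled $X$ or $X^*$. By Lemma \ref{nondeg}(b) there is a finite set $S$ containing the $v_i$, $i\in J$, such that $\cN$ contains all $L(-1)^mv_i$, $i\in J$. Take $\alpha=1/(2rn)$.

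Call $\Psi(\dots)$ a \emph{generator} if the slots in $J^c$ contain the fixed vectors $v_l$, one \emph{marked} slot in $J$ contains a homogeneous element of $\cN$, and the other slots in $J$ contain vectors $L(-1)^mv$ with $v\in S$. Its \emph{total level} is the sum of the levels of the slots in $J$. Let $\cF_\ell$ be the $R$-span of the generators of total level at most $\ell$. Each $\cF_\ell$ is finitely generated, so it suffices to prove $\cF_\ell=\cF_{\ell-1}$ for large $\ell$.

We apply \eqref{ward} with $k_l=0$ for $l\in J^c$, and with vectors $x_j$ of the form $L(-1)^mv$ in all slots $j\in J$. The entry in slot $j$ of the $j$-th term is then a unit of $R$ times $(u_d)_{k_j}x_j$, plus an $R$-linear combination of elements of $\cN$ of lower level.

By Theorem \ref{spanning}, $\cN=\cN_{-C_0}$ for some $C_0\in\NN$. Put
\[ C_2=C_1+n(C_0+1),\qquad C_3=C_0+1-d_0. \]
By Theorem \ref{spanning} again, there is $\ell_0\in\NN$ such that $\cN_{C_1+C_2+1}$ contains all homogeneous elements of $\cN$ of level greater than $\ell_0$. We have two reductions for a generator of total level $\ell$ with marked slot $j$.

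\begin{enumerate}
\item[(A)] \emph{Modulo $\cF_{\ell-C_2-1}$, it is a combination of generators with level at most $\ell_0$ in slot $j$ and the same entries in the other slots.}

If the level in slot $j$ exceeds $\ell_0$, we may assume that the entry is $(u_d)_kx_j$ with $k\leq\alpha d-C_1-C_2-1$. Use \eqref{ward} with $k_j=k$, and with $k_i=k+C_2+1$ for $i\in J\setminus\{j\}$. This is allowed, since $\sum k_i\leq|J|(\alpha d-C_1)\leq d/r-C_1$. The terms with $i\neq j$ lie in $\cF_{\ell-C_2-1}$. So we have lowered the level in slot $j$, and we repeat.

\item[(B)] \emph{Let $i\in J\setminus\{j\}$ be a slot of level $\ell_i$. Modulo $\cF_{\ell-1}$, the generator is a combination of generators with marked slot $i$ and total level at most $\ell+C_2$, in which the levels outside slot $i$ add up to at most $\ell-\ell_i+C_3$.}

We may assume that the entry in slot $j$ is $(u_d)_kx_j$ with $k\leq\alpha d+C_0$. Use \eqref{ward} with $k_j=k$, $k_i=k-C_2$, and $k_l=k+1$ for the remaining $l\in J$. This is allowed, since the sum is at most $|J|(k+1)-C_2\leq d/r-C_1$. The terms from the remaining $l$, and the lower terms in slot $j$, lie in $\cF_{\ell-1}$. In the $i$-th term slot $j$ contains $x_j$, whose level exceeds that of $(u_d)_kx_j$ by $k+1-d-d_0\leq C_3$.
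\end{enumerate}

Now let $\ell>n(\ell_0+C_3)$. A generator of total level $\ell$ has a slot $i\in J$ with $\ell_i>\ell_0+C_3$. If $i$ is marked, (A) puts the generator in $\cF_{\ell-1}$. Otherwise apply (B), and then apply (A) to slot $i$. Modulo $\cF_{\ell-1}$, the result has total level at most $\ell-\ell_i+C_3+\ell_0<\ell$. This proves the claim and the theorem.
\end{proof}

\subsection{Convergence implies a braided equivalence}

\begin{theo}\label{main}
Under Assumption \ref{assum}, let $M_1$ be an object of $\langle\Gamma\rangle$ and $M_2$ any object of $\cB$. Every intertwining operator $\cI$ of type $\binom{W}{\Phi(M_1)\,\Phi(M_2)}$ equals $f\circ\cY_{M_1,M_2}$ for a unique $U$-module homomorphism $f:\Phi(M_1\otimes M_2)\to W$.
\end{theo}
\begin{proof}
We may assume that $M_2$ is simple. We shall prove, for $h\in\CC$ and finitely many homogeneous $x_j\in\Phi(M_1)$, $y_j\in\Phi(M_2)$, that
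\begin{equation}\label{implies}
 \sum_j\pi_h\cY(x_j,1)y_j=0\quad\Longrightarrow\quad\sum_j\pi_h\cI(x_j,1)y_j=0.
\end{equation}
Since $\cY_{M_1,M_2}$ is surjective, there is then a unique linear map $f$ with $f(\pi_h\cY(x,1)y)=\pi_h\cI(x,1)y$ for all $h,x,y$. The commutator formula shows that $f$ is a homomorphism. An intertwining operator is determined by its value at $1$, so $\cI=f\circ\cY_{M_1,M_2}$.

Write $e=e_{M_1}$. For homogeneous $a,x\in\Phi(M_1)$, $b\in\Phi(M_1^*)$ and $y\in\Phi(M_2)$, Theorem \ref{conv} shows that
\begin{equation}\label{left}
 \Psi_{a,b,x,y}=\pi_h\,\cI\big(\Phi(1\otimes e)[a,z_1-z_3;b,z_2-z_3;x,0],z_3\big)y
\end{equation}
converges for $|z_1-z_3|,|z_2-z_3|<|z_3|$ and continues to all configurations of distinct non-zero points. We first show that for $|z_1|>|z_2|,|z_3|$ it has the locally uniformly convergent expansion
\begin{equation}\label{right}
 \Psi_{a,b,x,y}=\sum_{h'}\pi_h\,\cI(a,z_1)\,\Phi(e\otimes1)\pi_{h'}[b,z_2;x,z_3;y,0].
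\end{equation}

Let $(u_d)$ be the string of $(b,x)$, and put $s=z_2-z_3$. By (4) and (2), for small $s$ we have $\Psi_{a,b,x,y}=s^\lambda\sum_ds^d\psi_d(z_1,z_3)$, where $\psi_d$ is the continuation of $\pi_h\cI(Y(u_d,z_3-z_1)a,z_1)y$. This expansion persists when $z_1$ and $z_3$ are continued. By the Jacobi identity, $\psi_d$ is $z_1^{L(0)-\wt a-\wt y}$ times a rational function, and equals $\pi_h\cI(a,z_1)Y(u_d,z_3)y$ for $|z_1|>|z_3|$.

Hence $z_1^{\wt a+\wt y-L(0)}\Psi_{a,b,x,y}$ is unchanged when $z_1$ goes around a large circle, and so has a Laurent expansion on $|z_1|>|z_2|,|z_3|$. The right side of \eqref{right}, multiplied by the same operator, is a formal Laurent series in $z_1^{-1}$. Corresponding coefficients of the two series are holomorphic functions of $z_2,z_3$ with the same expansion in $s$, by \eqref{string}. They are therefore equal, which proves \eqref{right}.

Now put $z_1=1+t$, $z_2=1$ and $z_3=z$. Then $\Psi_{a,b,x,y}(t,z)$ is a single-valued holomorphic function of $(\log t,\log z)$ on the convex domain $|t|+|z|<1$. Let $\rho=1/8$. Write $\Phi(i_{M_1})\vac=\sum_\nu\pi_0\cY(a_\nu,1)b_\nu$ with $a_\nu,b_\nu$ homogeneous, and let $\mu'$ be the measure of (F4) for $M_1\otimes M_1^*$ and weight $0$. For real $z$ near $3/4$, formula \eqref{left}, (F4) and the identity $(1\otimes e)(i_{M_1}\otimes1)=1_{M_1}$ give
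\begin{equation}\label{first}
 \sum_\nu\int t^{\wt a_\nu+\wt b_\nu}\,\Psi_{a_\nu,b_\nu,x,y}(t,z)\,d\mu'(\theta')=\pi_h\cI(x,z)y,\qquad t=\rho e^{i\theta'}.
\end{equation}
By continuation this holds for all $\log z$ with $|z|<1-\rho$.

Next assume the left side of \eqref{implies}, and let $\mu$ be the measure of (F4) for $M_1\otimes M_2$ and weight $h$. For small real $t>0$, formula \eqref{right} and (F4) give
\begin{equation}\label{second}
 \sum_j\int z^{\wt x_j+\wt y_j}\,\Psi_{a,b,x_j,y_j}(t,z)\,d\mu(\theta)=0,\qquad z=\rho e^{i\theta}.
\end{equation}
By continuation this holds for all $\log t$ with $|t|<1-\rho$. Combining \eqref{first} and \eqref{second} by Fubini's theorem, we get
\[ 0=\sum_j\int z^{\wt x_j+\wt y_j}\,\pi_h\cI(x_j,z)y_j\,d\mu(\theta)=\Big(\int z^{L(0)}d\mu(\theta)\Big)\sum_j\pi_h\cI(x_j,1)y_j. \]
The operator in parentheses has the single eigenvalue $\rho^h$ on $W_{[h]}$, so it is invertible. This proves \eqref{implies}.
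\end{proof}

\begin{rema}
Nondegeneracy is necessary: uniqueness of $f$, applied to $W=\Phi(M_1\otimes M_2)/(\Phi(M_1)\cdot\Phi(M_2))$, forces $\cY_{M_1,M_2}$ to be surjective.
\end{rema}

In applications, nondegeneracy follows from simplicity.

\begin{corol}\label{equiv}
Let $\cB=\langle\Gamma\rangle$ with $\Gamma$ classical, and consider a $\cB$-vertex algebra with $\Phi(X)\neq0$ for $X\in\Gamma$. Suppose that for every simple object $M$:
\begin{enumerate}
 \item[(i)] $\Phi(e_M)(\Phi(M^*)\cdot W)=U$ for each non-zero submodule $W\subseteq\Phi(M)$;
 \item[(ii)] $U$ is not a subquotient of $\Phi(M)$ unless $M\cong I$.
\end{enumerate}
Then Assumption \ref{assum} holds, and $\Phi$ takes distinct simple objects to distinct simple modules. The category $\cC$ of finite direct sums of these modules has vertex tensor category structure, and $\Phi:\cB\to\cC$ is a braided tensor equivalence. In particular, $\cC$ is rigid.
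\end{corol}
\begin{proof}
By (i) for $M=I$, the algebra $U$ is simple. Let $M$ be simple and $0\neq W\subseteq\Phi(M)$ a submodule. We have $M^*\otimes M=i_{M^*}(I)\oplus M'$, where $M'=\ker e_M$ has no summand $I$. By (i), the submodule $\Phi(M^*)\cdot W\subseteq U\oplus\Phi(M')$ projects onto $U$. By (ii) it cannot embed in $\Phi(M')$. So it meets $U$ and contains $\Phi(i_{M^*})\vac$. Thus $M^*$ is nondegenerate, and Lemma \ref{nondeg}(b) with $a_\nu\in W$ gives $W=\Phi(M)$. Since $\Phi(M^*)\neq0$, the same argument shows that $M$ is nondegenerate.

Taking $M\in\Gamma$ gives Assumption \ref{assum}. So every simple $M$ is nondegenerate, and $\Phi(M)$ is non-zero and simple. If $M_1,M_2$ are simple and $g:\Phi(M_1)\to\Phi(M_2)$ is an isomorphism, Theorem \ref{main} applied to $\Phi(e_{M_2})\cY(\cdot,z)g(\cdot)$ gives a non-zero map $\Phi(M_2^*\otimes M_1)\to U$. By (ii), $M_1\cong M_2$. Hence $\Phi:\cB\to\cC$ is an equivalence.

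By Theorem \ref{main}, $\Phi(M_1\otimes M_2)$ with $\cY(\cdot,z)\cdot$ is a $P(z)$-tensor product, and every intertwining operator in $\cC$ has the form $\Phi(f)\circ\cY$. So convergence and associativity of intertwining operators in $\cC$ are axioms (3) and (4), and their products have regular singularities by (F2) and \cite{De}. These are the conditions under which \cite{HLZ} constructs the vertex tensor category, as in the proof of \cite[Theorem 4.1]{Mc1}. Finally, (2) and (4) say that the images under $\Phi$ of the unit, braiding and associativity isomorphisms of $\cB$ satisfy the formulas which characterize those of $\cC$.
\end{proof}

\subsection{Examples and applications}\label{sec:exams}

We first return to the setting of \cite[Assumption 3.1]{Mc1}: $V$ is a simple abelian intertwining algebra for a countable group $A$ and a cocycle $(F,\Omega)$, and $G\supseteq\widehat A$ is a compact Lie group of automorphisms acting continuously.

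\begin{corol}
The category $\cC_V$ is a vertex tensor category, braided tensor equivalent to $\rep_{A,F,\Omega}G$. Its tensor products are tensor products in the category of all grading-restricted generalized $V^G$-modules.
\end{corol}
\begin{proof}
Take $\Phi(M)=(M\otimes V)^G$, and let $\cY$ be the restriction of $(m_1\otimes v_1,m_2\otimes v_2)\mapsto m_1\otimes m_2\otimes Y(v_1,z)v_2$. Axioms (2)--(4) follow from the generalized rationality and duality of products of vertex operators in \cite[Chapter 12]{DL}, by the calculations in the proof of \cite[Theorem 4.5]{Mc1}. (If $M$ has degree $a\in A$, then $\Phi(M)\subseteq M\otimes V^{-a}$. So the cocycle that arises is the pullback of $(F,\Omega)$ under inversion, which has the same trace and is cohomologous to it.) By \cite[Theorem 3.2 and Propositions 3.5, 3.6]{Mc1}, which do not use a tensor category, $\Phi$ takes distinct simple objects to distinct simple modules and each $\cY$ is surjective. This gives axiom (1) and the hypotheses of Corollary \ref{equiv}, which applies by Example \ref{classex}.
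\end{proof}

Now let $V$ be a simple vertex operator algebra with a conformal subalgebra $T\otimes U$, where $U$ is the commutant of $T$. Let $\cT$ be a semisimple ribbon vertex tensor category of $T$-modules with simple unit, and suppose that $V$ is a direct sum of objects of $\cT$. Suppose also that the tensor product intertwining operators $\cY_\boxtimes$ of $\cT$ satisfy (3) and (4) of Definition \ref{Balg}. This holds when the objects of $\cT$ are $C_1$-cofinite \cite{H1, HLZ, Mo}, as they are in the examples below. Put $\Phi(M)=\Hom_T(M,V)$, so that $V=\bigoplus_MM\otimes\Phi(M)$ with $M$ running over the simple objects.

\begin{theo}\label{coset}
Let $\Gamma$ be a classical set of objects of $\cT$, each of which occurs in $V$. Assume one of the following:
\begin{enumerate}
 \item[(a)] no simple object of $\langle\Gamma\rangle$ other than $T$ has integral conformal weights;
 \item[(b)] $V$ is a semisimple $U$-module and $T$ is the commutant of $U$.
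\end{enumerate}
Then every simple object $M$ of $\langle\Gamma\rangle$ occurs in $V$, and the modules $\Phi(M)$ are simple and distinct. Their finite direct sums form a rigid vertex tensor category, and $M\mapsto\Phi(M^*)$ is a braid-reversed tensor equivalence from $\langle\Gamma\rangle$ onto it. Moreover, for $M_1$ in $\langle\Gamma\rangle$ and $M_2$ in $\cT$, the module $\Phi(M_1\boxtimes M_2)$ is the tensor product of $\Phi(M_1)$ and $\Phi(M_2)$ among all grading-restricted generalized $U$-modules.
\end{theo}
\begin{proof}
Let $\cB$ be the opposite category of $\cT$, with the same tensor product and with braiding given by the morphisms $\cR_{M_1,M_2}^{-1}$. Duality makes it braid-reversed equivalent to $\cT$, and $\Gamma$ is classical in $\cB$. We make $\Phi$ into a $\cB$-vertex algebra. Axiom (1) is clear from the decomposition of $V$.

For $\varphi_i\in\Phi(M_i)$, the projection of $Y_V(\varphi_1(\cdot),1)\varphi_2(\cdot)$ to each $M\otimes\Phi(M)_{(h)}$ is a $P(1)$-intertwining map for $T$. So the universal property of $\boxtimes$ defines a $U$-intertwining operator $\cY$ by
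\[ \big(\cY(\varphi_1,z)\varphi_2\big)\big(\cY_\boxtimes(m_1,z)m_2\big)=Y_V(\varphi_1m_1,z)\varphi_2m_2 \]
(compare \cite[Theorem 2.10]{ADL}). Skew-symmetry in $V$ gives (2).

For (3), take the $\varphi_i$ homogeneous, and let $\Xi$ be the weight $h$ component of the formal series $\cY(\varphi_1,z_1)\cdots\cY(\varphi_n,z_n)\vac$. It takes values in the finite-dimensional space $\Phi(M_1\boxtimes\dots\boxtimes M_n)_{(h)}$ and satisfies the linear equations
\begin{equation}\label{cramer}
 \Xi\big(\pi_{h'}\cY_\boxtimes(m_1,z_1)\cdots\cY_\boxtimes(m_n,z_n)\vac\big)=\pi_{h',h}\,Y_V(\varphi_1m_1,z_1)\cdots Y_V(\varphi_nm_n,z_n)\vac
\end{equation}
for all $m_i$ and $h'$, where $\pi_{h',h}$ projects to $T$-weight $h'$ and $U$-weight $h$. The coefficients and right sides of this system are holomorphic on the universal cover of $\Conf_n$.

The system has full rank at every point. Indeed, replacing $m_i$ by $L(-1)^km_i$ shows that a vector in its kernel at one point is in its kernel at all points. That vector vanishes on all coefficients of the products of the $\cY_\boxtimes$, which span $M_1\boxtimes\dots\boxtimes M_n$, so it is zero. The minors expressing consistency vanish identically because there is a formal solution. Hence \eqref{cramer} has a unique holomorphic solution $\widetilde\Xi$ on the universal cover.

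Use a basis adapted to successive decompositions of the objects $M_i\boxtimes\dots\boxtimes M_n$ into simple summands. Up to a monomial, each coordinate of $\Xi$ is a formal power series in the $z_{i+1}/z_i$, and Cramer's rule writes it as a quotient of two convergent power series. Such a formal power series converges near the origin. Its sum is the corresponding coordinate of $\widetilde\Xi$, so by Laurent's theorem it converges for all $|z_1|>\dots>|z_n|$. This proves (3). The formal series in $t$ on the right of (4) solves the expansion in $t$ of \eqref{cramer}, because (4) holds for $\cY_\boxtimes$ and $Y_V$. So the same division argument proves (4).

Let $M$ be simple and $0\neq W\subseteq\Phi(M)$ a submodule. Since $V$ is simple, it is spanned by the coefficients of $Y_V(V,z)(M\otimes W)$. Only $M^*\otimes\Phi(M^*)$ contributes to the summand $T\otimes U$, and its contribution lies in $T\otimes\Phi(e_M)(\Phi(M^*)\cdot W)$. This gives condition (i) of Corollary \ref{equiv}. Let $M\not\cong T$ be simple in $\langle\Gamma\rangle$. In case (a), $\Phi(M)$ has no integral weights. In case (b), a subquotient $U$ of $\Phi(M)$ would be a submodule, and would put $M$ in the commutant of $U$. So (ii) holds. Now apply Corollary \ref{equiv} to $\langle\Gamma\rangle$ and Theorem \ref{main} to $\cB$.
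\end{proof}

\begin{exam}
Let $T=V^k(\mathfrak g)$ with $k\notin\mathbb{Q}$, where $\mathfrak g$ is $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$, or $\mathfrak{so}_n$ ($n\geq5$ in the last case). The Kazhdan--Lusztig category is a semisimple ribbon vertex tensor category with the fusion rules of $\mathfrak g$ \cite{KL, Zh}, and $V$ is automatically a direct sum of Weyl modules. Non-trivial Weyl modules have irrational weights, so (a) holds. Thus Theorem \ref{coset} applies to \emph{every} simple $V\supseteq T\otimes U$ that contains the Weyl module of the vector representation. For $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$, the commutant then has a vertex tensor category of modules that is braid-reversed equivalent to the whole Kazhdan--Lusztig category. For $\mathfrak{so}_n$ one gets the subcategory of tensor representations. For example, this applies to the commutant of $V^k(\mathfrak{sl}_n)$ in $V^k(\mathfrak{sl}_{n+m})$ for every $m\geq1$ and every irrational $k$.
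\end{exam}

\begin{exam}
Case (b) applies to $T=L_k(\mathfrak g)$, with $\mathfrak g$ as above and $k$ a positive integer, and to every Virasoro minimal model; here $\cT$ is modular by \cite{H2}. For a minimal model, let $\Gamma$ consist of those of the modules $L_{1,2}$, $L_{2,1}$ that belong to the Kac table and occur in $V$, assuming there is at least one. The square of each has at most two summands and their product is simple, so $\Gamma$ is classical. In these cases the mirror equivalence of \cite{Mc2} holds on $\langle\Gamma\rangle$ with no tensor category assumed for $U$, and without rationality or unitarity of $V$.
\end{exam}

\begin{rema}
Relation \eqref{skein} is used, outside scalar type, only to verify (H1) and (H2) in Theorem \ref{spanning}. For a general object the monodromy translates of $\eta_1$ are not spanned by evaluations along segments, so Step 1 of Proposition \ref{vanish} does not control the whole three-point function. We do not know whether Theorem \ref{main} holds for every semisimple ribbon category all of whose objects are nondegenerate.
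\end{rema}

\begin{thebibliography}{CKLR}
\bibitem[ADL]{ADL} T. Abe, C. Dong and H. Li, Fusion rules for the vertex operator algebras $M(1)^+$ and $V_L^+$, \emph{Comm. Math. Phys.} 253 (2005).
\bibitem[BB]{BB} D. Bertrand and F. Beukers, \'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es, \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985).
\bibitem[CM]{CarM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.
\bibitem[CDN]{CDN} T. Creutzig, G. Dhillon and S. Nakatsuka, The Kazhdan--Lusztig category of W-algebras of simply-laced Lie algebras at irrational levels, arXiv:2603.04667.
\bibitem[CKLR]{CKLR} T. Creutzig, S. Kanade, A. Linshaw and D. Ridout, Schur--Weyl duality for Heisenberg cosets, \emph{Transform. Groups} 24 (2019).
\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Gluing vertex algebras, \emph{Adv. Math.} 396 (2022).
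\bibitem[De]{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized Vertex Algebras and Relative Vertex Operators}, Progress in Math. 112, Birkh\"auser, 1993.
\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Compact automorphism groups of vertex operator algebras, \emph{Int. Math. Res. Not.} (1996).
\bibitem[H1]{H1} Y.-Z. Huang, Differential equations and intertwining operators, \emph{Commun. Contemp. Math.} 7 (2005).
\bibitem[H2]{H2} Y.-Z. Huang, Rigidity and modularity of vertex tensor categories, \emph{Commun. Contemp. Math.} 10 (2008).
\bibitem[H3]{H3} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories, arXiv:2509.20737.
\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, I--VIII; Parts VI--VIII are arXiv:1012.4202, 1110.1929 and 1110.1931.
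\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras, I--IV, \emph{J. Amer. Math. Soc.} 6 (1993) and 7 (1994).
\bibitem[Ki]{Ki} A. Kirillov, Jr., Modular categories and orbifold models, \emph{Comm. Math. Phys.} 229 (2002).
\bibitem[Lin]{Lin} X. Lin, Mirror extensions of rational vertex operator algebras, \emph{Trans. Amer. Math. Soc.} 369 (2017).
\bibitem[Mc1]{Mc1} R. McRae, On the tensor structure of modules for compact orbifold vertex operator algebras, \emph{Math. Z.} 296 (2020); arXiv:1810.00747.
\bibitem[Mc2]{Mc2} R. McRae, A general mirror equivalence theorem for coset vertex operator algebras, arXiv:2107.06577.
\bibitem[Mo]{Mo} Y. Moriwaki, Convergence and operadic compatibility of bulk and boundary OPEs in two-dimensional conformal field theory, arXiv:2410.02648.
\bibitem[Ri]{Ri} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
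\bibitem[Zh]{Zh} L. Zhang, Vertex tensor category structure on a category of Kazhdan--Lusztig, \emph{New York J. Math.} 14 (2008).
\end{thebibliography}

\end{document}
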